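# Face numbers of sequentially Cohen–Macaulay complexes: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito, Björner and Goodarzi stated a numerical characterization of the $\tilde h$-triangles of sequentially Cohen–Macaulay complexes. We show by an elementary example that their conditions are not sufficient, so their theorem cannot be proved as stated. We give a corrected numerical characterization, valid in all dimensions, with a short proof. We also reprove that the original conditions are necessary, and show that they are sufficient up to dimension three.

## 1. Introduction

Let $\Delta$ be a simplicial complex of dimension $d-1$. For $0\le i\le d$, let $\Delta_i$ be the subcomplex generated by the faces with $i$ elements. The complex $\Delta$ is *sequentially Cohen–Macaulay* (SCM) over a fixed field if every $\Delta_i$ is Cohen–Macaulay. Row $i$ of its *$\tilde h$-triangle* is the $h$-vector of $\Delta_i$:
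$$\sum_{j=0}^i \tilde h_{i,j}\,y^j=\sum_{G\in\Delta_i}y^{|G|}(1-y)^{i-|G|}.\tag{1}$$

A *triangle* is an array $H=(H_{i,j})_{0\le j\le i\le d}$ of nonnegative integers with all $H_{i,0}=1$. The $\tilde h$-triangle of an SCM complex has this form, and we call the triangles that arise in this way *realizable*. Björner and Wachs [BW] asked for a characterization of them.

Write $r=\binom{a_j}{j}+\dots+\binom{a_e}{e}$ with $a_j>\dots>a_e\ge e\ge1$, and put
$$\partial^j(r)=\binom{a_j-1}{j-1}+\dots+\binom{a_e-1}{e-1}.$$
Also put $\partial^j(0)=0$ and $\partial^0=0$.

### Previous results

The pure case is the theorem of Macaulay [M] and Stanley [S]. In general one has the following reduction. It is also the starting point of [ABG], and it is the only result we use without proof.

**Duval's theorem [D].** *SCM complexes, shellable complexes and shifted complexes have the same set of $\tilde h$-triangles.*

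Duval states this for the $h$-triangle, which is an invertible linear transform of the $\tilde h$-triangle.

Herzog, Sharifan and Varbaro [HSV] obtained partial results on the corresponding problem for strongly stable ideals. The main theorem of Adiprasito, Björner and Goodarzi [ABG], quoted here from the arXiv version, asserts that $H$ is realizable if and only if:

- **(a)** $\partial^j(H_{i,j})\le H_{i,j-1}$ for $1\le j\le i\le d$;
- **(b)** $H_{i,j}\ge\sum_{\ell\le j}H_{i+1,\ell}$ for $0\le j\le i<d$;
- **(c)** $R_{d-i,j}(H_{i,j})\le H_{i,j-1}$ for $1\le j\le i<d$.

Here $R_{s,t}(r)$ is the minimum of $\Sigma(q)=\sum_{u_s\mid m}q_m$ over all *compositions* $q$ of $r$. A composition assigns nonnegative integers $q_m$, with sum $r$, to the monomials $m$ of degree at most $t$ in $u_1,\dots,u_s$. With $\ell=t-\deg m$, it must satisfy:

- (C1) $q_m\le q_{mu_{k'}/u_k}$ whenever $k<k'$ and $u_k\mid m$;
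- (C2) $q_m=1$ if $\ell=0$;
- (C3) $\partial^\ell(q_m)\le q_{mu_k}$ for all $k$, if $\ell\ge1$;
- (C4) $q_m\ge H_{d,\ell}$.

In [ABG] the subscripts in (c) are printed in the opposite order. This is a misprint, since the proof there uses $d-i$ variables and degree $j$. With the printed order, even the boundary of a tetrahedron would violate (c), because it has $R_{1,2}(H_{1,1})=R_{1,2}(3)=2>H_{1,0}$.

I know of no other proof of this assertion, and of no earlier correction.

### New results

Condition (c) compares row $i$ only with row $d$, and this is not enough. The following recursion takes the intermediate rows into account. Given $H$, define functions $\rho_{i,j}:\mathbb N\to\mathbb N\cup\{\infty\}$ as follows. Put $\rho_{d,j}=\partial^j$. For $i<d$, put $\rho_{i,0}(1)=0$ and $\rho_{i,0}(r)=\infty$ for $r\ne1$. For $1\le j\le i<d$, put
$$\rho_{i,j}(r)=\min\bigl\{a\ :\ a+b=r,\ \ b\ge H_{i+1,j},\ \ \rho_{i,j-1}(a)+\rho_{i+1,j}(b)\le a\bigr\},\tag{2}$$
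where $a,b\in\mathbb N=\{0,1,\dots\}$ and $\min\emptyset=\infty$.

**Theorem 1 (corrected characterization).** *A triangle $H$ is realizable if and only if*
$$\rho_{i,j}(H_{i,j})\le H_{i,j-1}\qquad\text{for all }1\le j\le i\le d.$$

**Theorem 2 (the original conditions).**

1. *Conditions (a)–(c) are not sufficient for realizability when $d=5$.*
2. *They are necessary for every $d$.*
3. *They are sufficient if at most one row $i$ with $3\le i<d$ has a strict inequality in (b). In particular, they are sufficient for $d\le4$.*

Section 2 gives the counterexample. Sections 3 and 4 contain the whole proof of Theorem 1. It splits a family of binary words by the last letter, and its one substantial step is the short Lemma 3. It needs none of the multicomplexes, lattice paths or minimal compositions of [ABG], and it proves the required case of Macaulay's theorem along the way. Section 5 proves the rest of Theorem 2.

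**Sources of ideas.** Splitting a shifted family at its first vertex is classical; see Frankl's proof of the Kruskal–Katona theorem [F]. Lemma 5 is a word version of the correspondence in [BFS] and [ABG], and reflects the shelling of shifted complexes in [BW]. A greedy rule like the one in Section 4 is used for ideals, under an extra hypothesis, in [HSV, §2]. The induction is similar in spirit to the extension of embeddings of Hilbert functions in [CK].

## 2. The counterexample

We prove Theorem 2(1). Let $d=5$, and let $H$ have the following rows $0,\dots,5$:
$$\begin{array}{cccccc}
1\\
1&7\\
1&6&16\\
1&5&8&13\\
1&4&3&4&5\\
1&1&1&1&1&1
\end{array}$$

**The triangle satisfies (a)–(c).** Condition (b) is immediate. Condition (a) follows from $\partial^j(1)=1$ and
$$\partial^2(16)=6,\quad \partial^2(8)=4,\quad \partial^3(13)=8,\quad \partial^2(3)=2,\quad \partial^3(4)=3,\quad \partial^4(5)=4.$$

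For (c), take $s=5-i$ and $t=j$. Put $q_m=p$ if $\deg m=j-1$, and $q_m=1$ otherwise. Conditions (C1)–(C4) hold for every $p\ge1$. The following choices verify (c), using positive entries only.

| $(i,j)$ | $(i,1)$ | $(2,2)$ | $(3,2)$ | $(3,3)$ | $(4,2)$ | $(4,3)$ | $(4,4)$ |
|---|---|---|---|---|---|---|---|
| $p$ | 3 | 3 | 2 | 2 | 1 | 1 | 1 |
| $\sum_m q_m=H_{i,j}$ | $8-i$ | 16 | 8 | 13 | 3 | 4 | 5 |
| $\Sigma(q)$ | 1 | 6 | 4 | 8 | 2 | 3 | 4 |
| $H_{i,j-1}$ | 1 | 6 | 5 | 8 | 4 | 3 | 4 |

**No simplicial complex has this triangle.** Suppose that $\Delta$ does. By (1), $\Delta_i$ has $\sum_{j\le k}\binom{i-j}{k-j}H_{i,j}$ faces with $k$ elements. Hence:

- $\Delta_5$ has 6 vertices and 15 edges;
- $\Delta_4$ has 8 vertices and 21 edges;
- $\Delta_3$ has 8 vertices, 21 edges and 27 two-dimensional faces.

So $\Delta_3$ and $\Delta_4$ have the same graph. It consists of $K_6$, two further vertices $v,w$, and six further edges. Both $v$ and $w$ lie in tetrahedra, so both have degree at least 3.

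If $v,w$ are not adjacent, each has degree 3, and there are $3+3$ three-cycles through $v$ or $w$. If they are adjacent, they have 2 and 3 neighbours in $K_6$, and there are at most $1+3+2$ such cycles. In both cases the graph has at most $\binom63+6=26$ three-cycles. It cannot carry 27 two-dimensional faces. ∎

The sufficiency proof in [ABG] constructs each row separately, and then asserts that (b) gives the required inclusions between consecutive rows. But (b) compares only the sizes of the sets involved.

## 3. Binary words

Identify a finite set $F\subset\mathbb N$ with the binary expansion of $\sum_{v\in F}2^v$, padded on the left with infinitely many zeros. Order these *words* as integers. Let $W_j$ be the set of words with $j$ ones. Thus $W_0$ has one element, and $W_j$ is infinite for $j\ge1$. All other families below, including initial segments of $W_j$, are finite. We write $1^m$ for a run of $m$ ones.

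A family is *shifted* if it is closed under replacing two consecutive letters $10$ by $01$. Equivalently, it is closed under replacing an element of a set by a smaller non-element. Initial segments of $W_j$ are shifted.

For a family $Q$ and a finite string $w$, put
$$Q/w=\{u: uw\in Q\}.$$
Then $|Q|=|Q/0|+|Q/1|$. If $Q$ is an initial segment, so are $Q/0$ and $Q/1$. If $Q$ is shifted, so are $Q/0$ and $Q/1$, and $Q/10\subseteq Q/01$. Hence, for shifted $Q$,
$$|(Q/1)/1|+|(Q/0)/1|=|Q/11|+|Q/10|\le|Q/11|+|Q/01|=|Q/1|.\tag{3}$$

**Lemma 3.** *Let $j\ge1$ and $C\subseteq W_j$. Let $L=C\cup I$ and $T=(C/0)\cup J$, where $I,J$ are initial segments of $W_j$. Let $S\subseteq W_{j-1}$ be shifted and contain $C/1$. If $|S|+|T|=|L|$ and $T/1\subseteq S/0$, then $|L/1|\le|S|$.*

*Proof.* Otherwise $|L/1|>|S|$ and $|L/0|<|T|$. Choose $x\in(L/1)\setminus S$ and $y\in T\setminus(L/0)$. Then $x1\in I$, $y0\notin I$ and $y\in J$. In particular $x<y$.

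Write $x=z01^m$ with $m\ge0$. All words strictly between $x$ and $z1^{m+1}$ have fewer than $j$ ones. So $z1^{m+1}\le y$, and therefore $z1^{m+1}\in J\subseteq T$. Thus $z1^m\in T/1\subseteq S/0$, that is, $z1^m0\in S$. Since $S$ is shifted, $x=z01^m\in S$, a contradiction. ∎

The case $C=\emptyset$ gives Macaulay's inequality.

**Lemma 4.** *If $Q\subseteq W_j$ is shifted and $L$ is the initial segment of the same size, then $|Q/1|\ge|L/1|=\partial^j(|Q|)$.*

*Proof.* We may assume $j\ge1$ and $Q\ne\emptyset$. Write $|L|=\sum_\ell\binom{a_\ell}{\ell}$ as in Section 1. Then $L$ splits into consecutive blocks, where block $\ell$ consists of a fixed prefix followed by all strings of length $a_\ell$ with $\ell$ ones. Of these strings, $\binom{a_\ell-1}{\ell-1}$ end in 1. This proves the equality.

For the inequality, induct on the largest word in $Q$. Let $S\subseteq W_{j-1}$ and $T\subseteq W_j$ be the initial segments of sizes $|Q/1|$ and $|Q/0|$. By induction and (3), $|S/1|+|T/1|\le|S|$. So $|T/1|\le|S/0|$, and hence $T/1\subseteq S/0$. Apply Lemma 3 with $C=\emptyset$. ∎

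Every word with $i$ ones is uniquely of the form $u01^{i-j}$ with $0\le j\le i$ and $u\in W_j$. So a family $\Delta$ of sets of size at most $d$ is the same thing as an array of families
$$A_{i,j}=\{u\in W_j: u01^{i-j}\in\Delta\},\qquad 0\le j\le i\le d.$$
Put $C_{d,j}=\emptyset$, and for $i<d$ put
$$C_{i,j}=\bigsqcup_{\ell=0}^{j}\{v01^{j-\ell}:v\in A_{i+1,\ell}\}\subseteq W_j.$$
Then
$$C_{i,j}/1=C_{i,j-1}\quad(j\ge1),\qquad C_{i,j}/0=A_{i+1,j}\quad(i<d).\tag{4}$$

**Lemma 5.** *The family $\Delta$ is a shifted simplicial complex if and only if, for all $i,j$:*

- (A1) *$A_{i,j}$ is shifted;*
- (A2) *$A_{i,j}/1\subseteq A_{i,j-1}$ if $j\ge1$;*
- (A3) *$C_{i,j}\subseteq A_{i,j}$.*

*In that case $\tilde h_{i,j}(\Delta)=|A_{i,j}|$.*

*Proof.* A pair $10$ in $u01^{i-j}$ either lies in $u$ or consists of the last letter of $u$ and the displayed 0. So (A1) and (A2) together say that $\Delta$ is shifted.

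Condition (A3) says that $\Delta$ is closed under turning any 1 of the final run of ones into 0. In a shifted family this suffices to delete any other 1: first move it to the position of the last 0, where it joins the final run. This proves the equivalence.

For $|G|\le i$, let $\hat G$ be obtained from $G$ by adding its $i-|G|$ smallest non-elements. By shiftedness, $G\in\Delta_i$ if and only if $\hat G\in\Delta$. The sets $G$ with $\hat G=u01^{i-j}$ are the words $u0w$, where $w$ is any string of length $i-j$. Together they contribute $y^j(y+1-y)^{i-j}=y^j$ to (1). ∎

## 4. Proof of Theorem 1

By Duval's theorem and Lemma 5, $H$ is realizable if and only if there are families $A_{i,j}\subseteq W_j$ of sizes $H_{i,j}$ that satisfy (A1)–(A3). The inductions below run downward in $i$ and, within a row, upward in $j$.

### Necessity

**Lemma 6.** *Suppose that $|A_{i,j}|=H_{i,j}$ and (A3) hold throughout. Then every shifted $Q$ with $C_{i,j}\subseteq Q\subseteq W_j$ satisfies $\rho_{i,j}(|Q|)\le|Q/1|$.*

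*Proof.* For $i=d$ this is Lemma 4. For $i<d$ and $j=0$ we have $Q=W_0$, and both sides vanish.

Otherwise, (4) gives $Q/1\supseteq C_{i,j-1}$ and $Q/0\supseteq A_{i+1,j}\supseteq C_{i+1,j}$. Put $a=|Q/1|$ and $b=|Q/0|$. Then $b\ge H_{i+1,j}$. By induction and (3), $\rho_{i,j-1}(a)+\rho_{i+1,j}(b)\le a$. So $a$ is admissible in (2). ∎

If $H$ is realizable, take $Q=A_{i,j}$. By (A2),
$$\rho_{i,j}(H_{i,j})\le|A_{i,j}/1|\le H_{i,j-1}.$$

### Sufficiency

For $i<d$, induction on $j$ in (2) shows that
$$\rho_{i,j}(r)<\infty\ \Longrightarrow\ r\ge\sum_{\ell\le j}H_{i+1,\ell}.\tag{5}$$
So the inequalities of Theorem 1 imply (b).

For any triangle satisfying (b), define the *greedy families* for $i=d,d-1,\dots,0$ as follows. The families $C_{i,j}$ are determined by the rows already built. An *$(i,j)$-segment* is the union of $C_{i,j}$ with an initial segment of $W_j$. Let
$$A_{i,j}=\text{the $(i,j)$-segment of size }H_{i,j}.$$
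It exists by (b), and (A3) holds by construction. We use two facts about segments.

- The $(i,j)$-segments form a chain, so inclusion between them is decided by size.
- By (4), if $L$ is an $(i,j)$-segment, then $L/1$ is an $(i,j-1)$-segment (for $j\ge1$) and $L/0$ is an $(i+1,j)$-segment (for $i<d$).

**Lemma 7.** *Suppose that the greedy families satisfy (A2) in all rows of index greater than $i$. Then every $(i,j)$-segment $L$ is shifted and satisfies $|L/1|\le\rho_{i,j}(|L|)$.*

*Proof.* For $i=d$, $L$ is an initial segment and Lemma 4 applies. Let $i<d$. Row $i+1$ satisfies (A1) by induction and (A2) by hypothesis. So $C_{i,j}$ is shifted, by the first paragraph of the proof of Lemma 5. Hence $L$ is shifted.

The inequality is trivial if $j=0$ or $\rho_{i,j}(|L|)=\infty$. Otherwise, let $a,b$ attain the minimum in (2) for $r=|L|$. Let $S$ be the $(i,j-1)$-segment of size $a$. It exists by (5), noting that $a=1$ if $j=1$. Let $T$ be the $(i+1,j)$-segment of size $b$. Since $b\ge H_{i+1,j}$, it is the union of $A_{i+1,j}=C_{i,j}/0$ with an initial segment. By induction,
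$$|T/1|\le\rho_{i+1,j}(b)\le a-\rho_{i,j-1}(a)\le|S|-|S/1|=|S/0|.$$
Both $T/1$ and $S/0$ are $(i+1,j-1)$-segments, so $T/1\subseteq S/0$. Lemma 3 with $C=C_{i,j}$ gives $|L/1|\le a$. ∎

Now assume the inequalities of Theorem 1, and suppose that (A2) holds in all rows of index greater than $i$. Lemma 7 gives (A1) in row $i$, and for $j\ge1$ it gives
$$|A_{i,j}/1|\le\rho_{i,j}(H_{i,j})\le H_{i,j-1}=|A_{i,j-1}|.$$
Both $A_{i,j}/1$ and $A_{i,j-1}$ are $(i,j-1)$-segments, so (A2) holds in row $i$. By downward induction, (A1)–(A3) hold throughout. This proves Theorem 1. ∎

**Example.** For the triangle of Section 2, the inequality $\rho_{3,3}(13)\le8$ would force $a=8$ and $b=5$ in (2), by (5). But $\rho_{3,2}(8)+\rho_{4,3}(5)=5+4>8$. So Theorem 1 rejects this triangle, as it must.

## 5. The original conditions

This section is not needed for Theorem 1.

Fix $1\le j\le i<d$ and put $s=d-i$. For a monomial $m=u_1^{e_1}\cdots u_s^{e_s}$ of degree at most $j$, put
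$$\bar m=01^{e_1}01^{e_2}\cdots01^{e_s},\qquad \ell=j-\deg m.$$
Every word of $W_j$ is uniquely of the form $v\bar m$ with $v\in W_\ell$. So a family $Q\subseteq W_j$ is the same thing as a collection of families $Q_m=Q/\bar m\subseteq W_\ell$, and
$$|Q|=\sum_m|Q_m|,\qquad |Q/1|=\sum_{u_s\mid m}|Q_m|.\tag{6}$$

A pair $10$ in $v\bar m$ lies in $v$, lies in $\bar m$, or straddles the two. Hence $Q$ is shifted if and only if all $Q_m$ are shifted and
$$Q_m\subseteq Q_{mu_{k'}/u_k}\quad(k<k',\ u_k\mid m),\qquad Q_m/1\subseteq Q_{mu_k}\quad(\ell\ge1,\ 1\le k\le s).\tag{7}$$
Indeed, single moves correspond to the first inclusion with $k'=k+1$ and to the second with $k=1$. The other cases follow by iteration.

**Proof of Theorem 2(2).** Let the families $A_{i,j}$ satisfy (A1)–(A3) and have sizes $H_{i,j}$. Lemma 4 and (A2) give (a), and (A3) gives (b).

For (c), take $Q=A_{i,j}$ and $q_m=|Q_m|$. Applying (A3) $s$ times gives $A_{d,\ell}\subseteq Q_m$, which proves (C2) and (C4). Conditions (C1) and (C3) follow from (7) and Lemma 4. By (6), $q$ is a composition of $H_{i,j}$ with $\Sigma(q)=|A_{i,j}/1|\le H_{i,j-1}$. ∎

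**Proof of Theorem 2(3).** Take the greedy families. By Lemma 7, it suffices to prove (A2) by downward induction on $i$. Write $A_{i,j}=C_{i,j}\cup I$ with $I$ an initial segment, so that $A_{i,j}/1=C_{i,j-1}\cup(I/1)$.

*Case 1: $i=d$ or $j\le2$.* Here $A_{i,j-1}$ is an initial segment. For $j\le2$ this holds because, by Lemma 7, it is a shifted subfamily of $W_0$ or $W_1$. Since $I$ lies in the initial segment of size $H_{i,j}$, Lemma 4 and (a) give $|I/1|\le\partial^j(H_{i,j})\le H_{i,j-1}$. So $I/1\subseteq A_{i,j-1}$, and (A2) follows.

*Case 2: $i<d$ and (b) is an equality throughout row $i$.* Then $A_{i,j}=C_{i,j}$, and (A2) follows from (4).

*Case 3: $3\le j\le i<d$ and row $i$ has a strict inequality in (b).* By hypothesis, $A_{i',j'}=C_{i',j'}$ whenever $i<i'<d$. Hence $C_{i,j}/\bar m=A_{d,\ell}$, which is the initial segment of $W_\ell$ of size $H_{d,\ell}$.

By (c), there is a composition $q$ of $H_{i,j}$ with $\Sigma(q)\le H_{i,j-1}$. Define $Q$ by letting $Q_m$ be the initial segment of $W_\ell$ of size $q_m$; for $\ell=0$ this exists by (C2). Conditions (C1), (C3) and Lemma 4 give (7), so $Q$ is shifted. By (C4), $Q\supseteq C_{i,j}$. Lemmas 7 and 6 now give
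$$|A_{i,j}/1|\le\rho_{i,j}(H_{i,j})\le|Q/1|=\Sigma(q)\le H_{i,j-1}.$$
As before, this implies (A2). ∎
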